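\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{The price of recursion in semiparametric estimation\\ of a periodic signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, up to logarithmic factors, how accurately a recursive procedure can estimate a periodic signal of unknown frequency, shift and shape. The signal is observed in white noise during a time $n$. The procedure reads the record $p$ times and keeps $M$ bits of memory. On the parametric side, the frequency and the shift can be estimated exactly when the squared amplitude of the first harmonic exceeds $n^{-1}+(npM)^{-1/2}$. On the nonparametric side, the minimax risk over a Sobolev ball of any order $s>0$ is
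\[
n^{-2s/(2s+1)}+M^{-2s}+(npM)^{-s/(2s+1)}.
\]
Thus an unknown period reduces the effective sample size from $n$ to $\sqrt{npM}$, and a one-pass estimator needs a memory linear in $n$ to attain the classical rate. We also find how these rates depend on prior knowledge of the period. The lower bounds hold for arbitrary update rules and contain no logarithm. They follow from a general information inequality for Gaussian signals.
\end{abstract}

\section{Introduction}

Pulsars, electrocardiograms and radio carriers produce long periodic records, which one would like to process as they arrive. Bercu and Fraysse \cite{BF} showed how to do so in the model
\begin{equation}\label{BFmodel}
Y_j=f(X_j-\theta)+\veps_j,
\end{equation}
where $f$ is an unknown symmetric function of period $1$. They estimate $\theta$ at rate $\sqrt n$ by a Robbins--Monro algorithm driven by the first harmonic of $f$, and they recover $f$ by a recursive kernel estimator. Their procedure needs the exact value of the period. When the period is unknown, the reference model is
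\begin{equation}\label{model}
dY(t)=h(t)\,dt+dW(t),\qquad h(t)=f(\omega t-\theta),\qquad 0\le t\le n,
\end{equation}
where $W$ is a standard Brownian motion and $\omega$ is the frequency.

For a statistician who keeps the whole record, an unknown frequency is essentially harmless. Golubev \cite{Gol} estimated it efficiently at rate $n^{3/2}$; see Castillo \cite{Cas} for the second order and Serra \cite{Ser} for a Bayesian counterpart. Under identifiability conditions, the shape can then be estimated as well as if $\omega$ were known \cite{CLM,HRR}. When the frequency is known, recursion is harmless too. Zhang and Simon \cite{ZS} and Quan and Lin \cite{QL} showed that a memory of order $n^{1/(2s+1)}$, up to logarithms, is necessary and sufficient to estimate a regression function of smoothness $s$ in one pass at the minimax rate $n^{-2s/(2s+1)}$.

Our purpose is to show that these two restrictions are costly when they are combined, and to compute the cost. We consider all procedures which make $p$ passes over the record with $M$ bits of memory. Our first goal is the parametric problem. If $\omega$ ranges over a fixed interval, a first harmonic of amplitude $a$ can be located as soon as $n$ exceeds $a^{-2}+a^{-4}/(pM)$ by a logarithmic factor. This length of record is necessary. Both statements also hold with the random observation times of \eqref{BFmodel}.

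Our second and main goal is the estimation of $h$. We prove that the minimax risk over a Sobolev ball is, up to logarithms,
\begin{equation}\label{rateintro}
n^{-2s/(2s+1)}+M^{-2s}+(npM)^{-s/(2s+1)}.
\end{equation}
The last term is the classical rate at the sample size $\sqrt{npM}$. One unknown real parameter therefore raises the memory needed by a one-pass minimax estimator from $n^{1/(2s+1)}$ to $n$, however smooth the shape may be.

The quantity $\sqrt{npM}$ has a simple origin. A harmonic of amplitude $\tau$ becomes visible on a window of length $\tau^{-2}$. On such a window, about $\tau^{-2}$ frequencies have to be tried for each harmonic present. Trying them $M$ at a time takes a time $\tau^{-4}/M$, which must not exceed $np$. This is serial search \cite{PW}. Pulsar astronomers obtain similar fourth-root laws for the amplitude with semicoherent methods, and have designed elaborate hierarchical searches under computing constraints \cite{KZ,PC}. The difficulty is to prove that no recursion does better. In particular, one has to show that nothing is gained by pooling a large number $D$ of harmonics, although they all carry the same frequency $\omega$.

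Memory lower bounds in statistics are mostly obtained from communication and information complexity \cite{BGMNW,BGLWWZ,DS,Sha} or from the branching program method of Raz \cite{Raz}. Recent general frameworks of these two kinds are due to Garg, Hastings, Pabbaraju and Sharan \cite{GHPS} and to Pensia et al.\ \cite{Pen}. They concern independent samples or planted submatrices. The case of a single sinusoid is close to the sparse mean problems of \cite{BGMNW,Sha}. In the nonparametric problem, however, the unknown frequency selects a subspace of growing dimension, the signal is an unknown vector of this subspace, and the likelihood ratio is far from bounded. We are not aware of a previous result giving \eqref{rateintro}. Our method is to construct the Fourier coefficients of a signal out of a record of pure noise, and to show that a recursion cannot detect the substitution.

Sections \ref{secpar} and \ref{secnonpar} contain the parametric and the nonparametric results. The information inequality behind the lower bounds is stated and proved in Section \ref{secinfo}. The remaining proofs are in Sections \ref{secproofpar} and \ref{secproofnonpar}.

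\section{Estimation of the frequency and the shift}\label{secpar}

We write $e(x)=\exp(2i\pi x)$, $f_k=\int_0^1f(x)e(-kx)\,dx$, $\|f\|^2=\int_0^1|f|^2$ and $\|h\|_n^2=n^{-1}\int_0^n|h|^2$. The distance on $\dR/\dZ$ is denoted by $d$, and $\ell=\lceil\log_2n\rceil$. We use the following hypotheses.
\begin{itemize}
\item[$(\cH_1)$] The frequency belongs to $\Omega=[1,1+\Delta]$, where $\Delta\in[0,1/2]$ is known. The shape $f$ is real and periodic with period $1$, and $\|f\|\le R$.
\item[$(\cH_2)$] The shape $f$ is symmetric and $f_1\ge a>0$.
\end{itemize}
The case $\Delta=0$ is that of a known period. The numbers $a$, $\Delta$, $p$ and $M$ may depend on $n$. The positive constants $c$ and $C$ may change from line to line. These constants, and the meaning of ``$n$ large enough'', depend only on $R$ and, when it appears, on the smoothness $s$.

For $1\le j\le n$, let $Y_j$ be the path $(Y(t)-Y(j-1))_{j-1\le t\le j}$. A \emph{$(p,M)$-procedure} has a state $S\in\{0,1\}^M$ and reads the sequence $Y_1,\dots,Y_n$ in this order, $p$ times. On reading $Y_j$ during pass $i$, it performs the update
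\[
S\longleftarrow F_{i,j}(S,Y_j).
\]
Its output is a function of the final state. All these maps are arbitrary measurable maps. They may depend on $n$, on $\Delta$ and on a random seed independent of the data, which is not charged to the memory. Any Robbins--Monro or recursive kernel algorithm, run in finite precision with finitely many registers, is of this form with $p=1$.

We now describe our procedure. Assume that $\ell^4\le M\le n$. If $M>n$, only $n$ bits are used, which changes the bounds below by a constant factor. Let $D_0$ and $T_*$ be the largest powers of two not exceeding $M/\ell^4$ and $n/(16\ell^2)$, respectively. A \emph{scale} is a power of two $T\in[2\ell,T_*]$. Let $w_T$ be the density of the sum of $\ell$ independent uniform variables on $[0,T/\ell]$. To \emph{probe} a frequency $\nu$ at scale $T$, from an integer time $t_0$, is to accumulate
\begin{equation}\label{probe}
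J=\int w_T(t-t_0)e(-\nu t)\,dY(t).
\end{equation}
The probe is a \emph{hit} if $|J|\ge2\eta_T$, where $\eta_T=\ell^2/\sqrt T$. Let $\cG_{T,D}$ be the set of points of $(2T)^{-1}\dZ$ within distance $1/(4T)$ of $\bigcup_{|k|\le D}k\Omega$, and put $\cG_T=\cG_{T,D_0}$.

\medskip\noindent\emph{Search.} Each scale $T$ is treated in turn, starting with the set of candidates $\Omega\cap2^{-3\ell}\dZ$. A candidate $\omega'$ \emph{explains} $\nu$ if $\nu$ is within distance $2\ell/T$ of $\omega'\dZ$. A point of $\cG_T$ is \emph{popular} if more than half of the current candidates explain it. A round consists of $pT_*/T$ windows of length $T$. On each window, $\lfloor cM/\ell\rfloor$ independent random frequencies are probed. Each is obtained by drawing uniformly a power of two $D\le D_0$, and then a point of $\cG_{T,D}$. If an unpopular point is hit, the first such point is recorded, the candidates which do not explain it are removed at the end of the round, and a new round begins. Otherwise the search at this scale stops. At most $4\ell$ rounds are allowed per scale. This majority rule is the halving algorithm of learning theory \cite{Lit}.

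\medskip\noindent\emph{Refinement.} Go through the scales in increasing order, using one window for each. At scale $T$, probe the points of $\cG_T$ which were popular when the search stopped, together with those within distance $1/T$ of a hit obtained in the refinement at scale $T/2$.

\medskip\noindent\emph{Estimation.} At scale $T_*$, each probe $J$ of the refinement is accompanied by a probe $J'$ at the same frequency, delayed by $t_1=\lfloor T_*/(8\ell)\rfloor$. Group together the hits at distance less than $1/2$ from one another. In each group, take the frequency $\nu$ with the largest $|J|$, and let $y\in[-1/8,1/8]$ minimize $|J'-Je(y)|$. Let $\wh\nu$ be $\nu+y/t_1$ rounded to $2^{-3\ell}\dZ$, and let $\wh b$ be the value of one more probe at $\wh\nu$, at scale $T_*$. The procedure returns the list of pairs $(\wh b,\wh\nu)$.

\medskip
The search uses at most $4\ell^2p$ segments of length $T_*$, which fit in the first halves of the $p$ passes. The other two steps fit in the second half of the last pass. The increments of \eqref{probe} are rounded to multiples of $2^{-3\ell}$. The empty list is returned if a register exceeds $n$ in modulus or if the memory is exhausted.

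If exactly one pair has $\wh\nu$ within distance $1/4$ of $\Omega$, we set $\wh\omega_n=\wh\nu$ and $\wh\theta_n=-\arg(\wh b)/(2\pi)$. Otherwise these estimators are arbitrary. The critical amplitude $a_n$ is defined by
\[
a_n^2=\frac1n+\sqrt{\frac{\Delta}{npM}}.
\]

\begin{theorem}\label{thmparup}
Assume that $(\cH_1)$ and $(\cH_2)$ hold, that $M\ge\ell^4$ and that $a\ge\ell^7a_n$. Then, for $n$ large enough, with probability at least $1-n^{-2}$,
\[
n|\wh\omega_n-\omega|+d(\wh\theta_n,\theta)\le\frac{C\ell^6}{a\sqrt n}.
\]
\end{theorem}

Above the threshold, we thus recover the rates $n^{3/2}$ and $\sqrt n$ up to logarithms. Below it, even a rough estimate is impossible.

\begin{theorem}\label{thmparlow}
There exists $c>0$ with the following property. Let $n,p,M\ge1$, $\Delta>0$ and $a\le ca_n$. For every $(p,M)$-procedure with output $(\widetilde\omega,\widetilde\theta)$, one can find $(f,\omega,\theta)$ satisfying $(\cH_1)$ and $(\cH_2)$ for which
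\[
\dP\bigl(|\widetilde\omega-\omega|\le\Delta/100\ \text{ or }\ d(\widetilde\theta,\theta)\le1/100\bigr)\le1/10.
\]
\end{theorem}

The threshold is the same for random observation times. Suppose that the procedure reads the pairs $(X_j,Y_j)$ given by
\begin{equation}\label{discrete}
Y_j=f(\omega t_j-\theta)+\veps_j,\qquad t_j=j-1+X_j.
\end{equation}
Here all the variables $X_j$ and $\veps_j$ are independent, $\veps_j$ is standard Gaussian, and $X_j$ has a known density $g$ on $[0,1]$ which is bounded away from zero. For $\omega=1$, this is model \eqref{BFmodel}.

\begin{theorem}\label{thmdiscrete}
Theorems \ref{thmparup} and \ref{thmparlow} hold in model \eqref{discrete}, with $\sup|f|\le R$ in $(\cH_1)$ and with constants depending also on $\inf g$, when the probe \eqref{probe} is replaced by
$\sum_jw_T(t_j-t_0)e(-\nu t_j)Y_j/g(X_j)$.
\end{theorem}

These three theorems are proved in Section \ref{secproofpar}.

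\begin{rem}
The price of recursion is paid for weak signals. For a fixed signal and $n\to\infty$, a polylogarithmic memory suffices in Theorem \ref{thmparup}. Memory determines how long one has to wait. If the noise is multiplied by a large $\sigma$, the required length of record is, up to logarithms, $\sigma^2+\Delta\sigma^4/(pM)$ instead of $\sigma^2$.
\end{rem}

\section{Estimation of the regression function}\label{secnonpar}

We now drop $(\cH_2)$. The triple $(f,\omega,\theta)$ is no longer identifiable, and the target is the regression function $h$. Our estimator is
\[
\wh h_n(t)=\operatorname{Re}\sum\wh b\,e(\wh\nu t),
\]
where the sum runs over the list returned by the procedure. It is replaced by zero if $\|\wh h_n\|_n^2>n$. It uses no information on the smoothness of $f$. Denote $q(D)=\min(1,D\Delta)$.

\begin{theorem}\label{thmoracle}
Assume that $(\cH_1)$ holds and that $M\ge\ell^4$. Then, for $n$ large enough and for every power of two $D\le D_0$,
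\[
\dE\|\wh h_n-h\|_n^2\le C\ell^{16}\Biggl(\sum_{|k|>D}|f_k|^2+\frac Dn+D\sqrt{\frac{q(D)}{npM}}\Biggr).
\]
\end{theorem}

To state our main result, we add a smoothness hypothesis, where $s>0$.
\begin{itemize}
\item[$(\cH_3)$] The shape satisfies $\sum_{k\in\dZ}(1+|k|)^{2s}|f_k|^2\le R^2$.
\end{itemize}
Let $\mathcal R=\inf\sup\dE\|\widetilde h-h\|_n^2$. The infimum is over the outputs $\widetilde h$ of all $(p,M)$-procedures, and the supremum is over all $(f,\omega,\theta)$ satisfying $(\cH_1)$ and $(\cH_3)$. Set
\[
r=n^{-2s/(2s+1)}+M^{-2s}+\rho,\qquad
\rho=\min\biggl\{\Bigl(\frac1{npM}\Bigr)^{s/(2s+1)},\Bigl(\frac\Delta{npM}\Bigr)^{2s/(4s+3)}\biggr\}.
\]

\begin{theorem}\label{thmminimax}
For all $s>0$, $n\ge2$, $p\ge1$, $M\ge1$ and $\Delta\in[0,1/2]$,
\[
c\,r\le\mathcal R\le C\ell^{16+8s}\,r.
\]
\end{theorem}

Both theorems are proved in Section \ref{secproofnonpar}. For fixed $\Delta>0$, the rate $r$ is of the order \eqref{rateintro}.

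\begin{rem}
Let $D_n=n^{1/(2s+1)}$. The classical rate $n^{-2s/(2s+1)}$ requires
\[
M\ge cD_n\qquad\text{and}\qquad pM\ge c\,n\min(1,\Delta D_n),
\]
and these conditions suffice to attain it up to logarithms. In particular, one pass with a memory of order $D_n$ can only be enough if the frequency is known beforehand within $O(1/n)$.
\end{rem}

\begin{rem}
When $\rho$ is the largest term of $r$, detection is as hard as estimation. For every procedure, the proof exhibits an admissible signal with $\|f\|^2\ge c\rho$ such that the law of the output is within total variation distance $1/2$ of its law under pure noise. Conversely, by Markov's inequality, thresholding $\|\wh h_n\|_n$ consistently detects all admissible signals with $\|f\|^2\ge\ell^{17+8s}\rho$.
\end{rem}

\begin{rem}
We have not tried to optimize the powers of $\ell$. The proof of Theorem \ref{thmdiscrete} shows that Theorem \ref{thmoracle} also holds in model \eqref{discrete}. We do not claim the lower bound of Theorem \ref{thmminimax} for that model, where raw observations are much cheaper to store.
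\end{rem}

\section{An information inequality}\label{secinfo}

We denote by $K$, $I$ and $H$ the Kullback--Leibler divergence, the mutual information and the entropy, with natural logarithms. Let $\dP_h$ be the law of $Y$ when $dY=h\,dt+dW$. For a given procedure, let $P_h$ be the joint law of the seed and the final state. Periodicity plays no role in this section.

\begin{theorem}\label{thminfo}
Let $\omega$ be a random parameter and let $\varphi_\omega\in L^2([0,n];\dR^D)$. Let $Z$ be a standard Gaussian vector of $\dR^D$ independent of $\omega$, and put $h(t)=\langle Z,\varphi_\omega(t)\rangle$. Assume that, for some $0<\kappa\le1/4$ and $\lambda>0$,
\begin{align}
\Gamma_j:=\int_{j-1}^j\varphi_\omega\varphi_\omega^{\mathsf T}\,dt&\preceq\kappa\,\mathrm{Id}&&\text{for all $j$ and $\omega$},\label{condkappa}\\
\dE\Bigl|\int_0^nu\,\varphi_\omega\,dt\Bigr|^2&\le\lambda\int_0^nu^2\,dt&&\text{for all $u\in L^2[0,n]$}.\label{condlambda}
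\end{align}
Then, for every $(p,M)$-procedure,
\[
\dE K(P_0,P_h)\le3\lambda pM(1+8n\kappa)+\tfrac12nD\kappa^2.
\]
\end{theorem}

The important feature is that the dimension $D$ does not multiply the memory.

\subsection{A transport lemma}

Let $\gamma$ be either the standard Gaussian law on $\dR^D$ or the Wiener measure on an interval. In the second case, a function $u\in L^2$ is identified with the path $\int_0^\cdot u\,dt$, and $|u|$ is its $L^2$ norm. We use the following fact, due to Talagrand \cite{Tal} in finite dimension and to F\"ollmer on the Wiener space; see \cite{Leh}.
\begin{itemize}
\item[(T)] If $K(\mu,\gamma)<\infty$, there is a measurable map $u$ such that $y-u(y)$ has law $\gamma$ when $y$ has law $\mu$, and $\int|u|^2d\mu\le2K(\mu,\gamma)$.
\end{itemize}

\begin{lemma}\label{lemtransport}
Let $X$ have law $\gamma$ and let $V$ take finitely many values. There exists a function $v$ of $(V,X)$ with $\dE|v|^2\le2I(V;X)$ such that
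\[
I(V;LX+\xi)\le\tfrac12\dE|Lv|^2
\]
for every matrix, or vector of Wiener integrals, $L$. Here $\xi$ is a standard Gaussian vector independent of $(V,X)$.
\end{lemma}

\begin{proof}
Apply (T) to each conditional law of $X$ given $V$. Then $X-v$ has law $\gamma$ and is independent of $V$. Consequently, $I(V;LX+\xi)$ is the mean divergence between the conditional laws given $V$ of $LX+\xi$ and of $L(X-v)+\xi$. By joint convexity of $K$, it is at most the mean divergence between $\mathcal N(LX,\mathrm{Id})$ and $\mathcal N(LX-Lv,\mathrm{Id})$.
\end{proof}

\subsection{The inequality on one block}

A set $E$ of paths on $[0,N]$ is \emph{recognized with $m$ bits} if $E=\{S_N=s^*\}$ for some deterministic recursion $S_j=F_j(S_{j-1},Y_j)$ on $\{0,1\}^m$, with $S_0$ and $s^*$ fixed.

\begin{lemma}\label{lemblock}
Let the assumptions of Theorem \ref{thminfo} hold on $[0,N]$, where $N\kappa\le1/4$. Let $(E_\alpha)$ be a partition of the paths into at most $2^m$ sets, each recognized with $m$ bits. Then
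\[
\dE\sum_\alpha\dP_0(E_\alpha)\log\frac{\dP_0(E_\alpha)}{\dP_h(E_\alpha)}\le3\lambda m+\tfrac12ND\kappa^2.
\]
\end{lemma}

\begin{proof}
Throughout the proof, $Y$ is a Brownian motion, and cells of probability zero are ignored.

\emph{Step 1: innovations.} Let $G$ be the index of the cell containing $Y$. Let $S_j$ be the state at time $j$ of the recursion which recognizes $E_G$, and put $V_j=(G,S_j)$. The event $\{G=\alpha\}$ depends on $Y_1,\dots,Y_{j-1}$ only through the state at time $j-1$ of the recursion recognizing $E_\alpha$. Hence the conditional law of $Y_j$ given $(G,Y_1,\dots,Y_{j-1})$ depends only on $V_{j-1}$. Denote it by $\mu_j(\cdot\,|V_{j-1})$. By the chain rule,
\begin{equation}\label{entropyG}
\sum_{j=1}^N\dE K\bigl(\mu_j(\cdot\,|V_{j-1}),\gamma\bigr)=I(G;Y)=H(G)\le m.
\end{equation}
Applying (T) to these finitely many laws, write $Y_j=B_j+u_j$, where $u_j$ is a function of $(V_{j-1},Y_j)$. Each $B_j$ is a Brownian path independent of $(G,Y_1,\dots,Y_{j-1})$. By concatenation,
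\[
dY=dB+u\,dt,\qquad\dE|u|^2\le2m,
\]
where $B$ is a Brownian motion independent of $G$. None of these objects depends on $\omega$.

\emph{Step 2: a signal made out of the noise.} Fix $\omega$, write $\varphi=\varphi_\omega$, and put $U_j=\int_{j-1}^j\varphi\,dB$ and $\Gamma=\sum_j\Gamma_j\preceq\mathrm{Id}/4$. Let $\zeta$ and $\zeta'$ be centered Gaussian vectors with covariances $\mathrm{Id}/2$ and $\mathrm{Id}/2-\Gamma$, independent of each other and of $Y$. Define
\[
Z=U_1+\dots+U_N+\zeta+\zeta'.
\]
Then $Z$ is standard Gaussian and independent of $G$. With $h=\langle Z,\varphi\rangle$, the quantity to be bounded is therefore the average over $\omega$ of
\[
\delta(\omega)=-\dE\log\dP_h(E_G)-H(G).
\]

\emph{Step 3: change of measure.} Let $Q_j(\cdot\,|V_{j-1},Z)$ be the conditional law of $Y_j$ given $(V_{j-1},Z)$. Given $(G,Z)$, generate a new path by drawing its increments successively from the kernels $Q_j$, updating the state after each of them. Call its law $\mathbb Q_{G,Z}$. By induction on $j$, the triple $(Z,V_{j-1},Y_j)$ has the same law for the new path as for the original one. In particular the recursion ends in its accepting state, so that $\mathbb Q_{G,Z}(E_G)=1$ almost surely. By data processing,
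\[
-\log\dP_h(E_G)\le K(\mathbb Q_{G,Z},\dP_h).
\]
The increments are independent under $\dP_h$. By the chain rule, the mean of the right-hand side involves only the laws of the above triples, so it can be computed on the original path. We factor the density of $Q_j$ through $\mu_j$ and $\gamma$, and we use \eqref{entropyG} and the Cameron--Martin formula. This gives
\[
\dE K(\mathbb Q_{G,Z},\dP_h)=\sum_{j=1}^NI(Y_j;Z|V_{j-1})+H(G)-\dE\Bigl\langle Z,\int\varphi\,dY\Bigr\rangle+\tfrac12\operatorname{tr}\Gamma.
\]
Both $\int\varphi\,dB$ and $\int\varphi\,dY$ have second moment $\operatorname{tr}\Gamma$, and their difference is $\int u\varphi\,dt$. By polarization,
\[
\dE\Bigl\langle Z,\int\varphi\,dY\Bigr\rangle=\dE\Bigl\langle\int\varphi\,dB,\int\varphi\,dY\Bigr\rangle=\operatorname{tr}\Gamma-\tfrac12\dE\Bigl|\int u\varphi\,dt\Bigr|^2.
\]
We have obtained
\begin{equation}\label{delta}
\delta(\omega)\le\sum_{j=1}^N\Bigl(I(Y_j;Z|V_{j-1})-\tfrac12\operatorname{tr}\Gamma_j\Bigr)+\tfrac12\dE\Bigl|\int u\varphi\,dt\Bigr|^2.
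\end{equation}

\emph{Step 4: the cost of one increment.} Fix $j$ and write $V=V_{j-1}$. By Step 1, given $V$, the vector $U_j$ is a function of $Y_j$, while $Z-U_j$ is independent of $Y_j$. Moreover, $U_j$ is independent of $V$. Hence
\[
I(Y_j;Z|V)=I(U_j;Z|V)=I(U_j;Z,V)=I(U_j;Z)+I(U_j;V|Z).
\]
Since $-\log(1-x)\le x+x^2$ on $[0,1/4]$,
\[
I(U_j;Z)=-\tfrac12\log\det(\mathrm{Id}-\Gamma_j)\le\tfrac12\operatorname{tr}\Gamma_j+\tfrac12D\kappa^2.
\]
Put $X=Z-U_j-\zeta$, and note that $(U_j,\zeta)$ is independent of $(V,X)$. We claim that
\begin{equation}\label{sdpi}
I(U_j;V|Z)\le2\kappa\,I(V;X).
\end{equation}
Enlarging the probability space if necessary, write $U_j=\Gamma_j^{1/2}\chi$, where $\chi$ is standard Gaussian and independent of $(V,X,\zeta)$. Let $A=\mathrm{Id}+2\Gamma_j$. Given $(V,X,Z)$, the vector $\chi$ is Gaussian with mean $2A^{-1}\Gamma_j^{1/2}(Z-X)$ and covariance $A^{-1}$. In other words,
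\[
A^{1/2}\chi=L(Z-X)+\xi,\qquad L=2A^{-1/2}\Gamma_j^{1/2},\qquad\|L\|_{\mathrm{op}}^2\le4\kappa,
\]
where $\xi$ is standard Gaussian and independent of $(V,X,Z)$. Given $Z$, the vector $X$ is Gaussian with a nonsingular covariance bounded by $\operatorname{Cov}(X)\preceq\mathrm{Id}/2$. Apply Lemma \ref{lemtransport} conditionally on $Z$, after standardizing $X$. It yields $I(\chi;V|Z)\le2\kappa I(V;X|Z)$. As $I(V;X|Z)\le I(V;X,Z)=I(V;X)$, this proves \eqref{sdpi}.

\emph{Step 5: averaging over $\omega$.} The vector $X$ is the sum of $\int_0^{j-1}\varphi\,dB$ and of a Gaussian vector whose covariance is at least $\mathrm{Id}/4$. The latter is independent of $(V,B_1,\dots,B_{j-1})$. Apply Lemma \ref{lemtransport} to $V$ and the restriction of $B$ to $[0,j-1]$. Since $G$ is independent of $B$, the resulting function $v$ satisfies $\dE|v|^2\le2H(S_{j-1}|G)\le2m$. It does not depend on $\omega$. By data processing,
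\[
I(V;X)\le I\Bigl(V;2\int_0^{j-1}\varphi\,dB+\xi\Bigr)\le2\,\dE\Bigl|\int_0^{j-1}v\varphi\,dt\Bigr|^2.
\]
By \eqref{condlambda}, the average of $I(V;X)$ over $\omega$ is at most $4\lambda m$, and that of the last term of \eqref{delta} is at most $\lambda m$. The average of $\delta(\omega)$ is thus at most $8N\kappa\lambda m+ND\kappa^2/2+\lambda m$. Since $N\kappa\le1/4$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thminfo}}

By conditioning on the seed, we may assume that the procedure is deterministic. Split $[0,n]$ into at most $1+8n\kappa$ blocks with integer lengths $N_b\le1/(4\kappa)$. Let $\Sigma$ be the list of the states at the end of every block in every pass. It contains the final state. A value $\sigma$ of this list specifies $p$ entry states and $p$ exit states for block $b$. Let $E_b(\sigma)$ be the set of data on this block which carry each entry state to the corresponding exit state. Then
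\[
\{\Sigma=\sigma\}=\prod_bE_b(\sigma).
\]
By data processing and the independence of the blocks,
\[
K(P_0,P_h)\le\sum_b\dE_0\log\frac{\dP_0(E_b(\Sigma))}{\dP_h(E_b(\Sigma))},
\]
where $\dE_0$ integrates $\Sigma$ under $\dP_0$.

In the term of index $b$, condition on the data outside block $b$. The list $\Sigma$ is then determined by the $p$ exit states of this block. The sets $E_b(\sigma)$, for the values $\sigma$ which remain possible, form a partition of the data of the block into at most $2^{pM}$ cells. This partition does not depend on $(\omega,Z)$. Each cell is recognized with $pM$ bits, by running the $p$ passes in parallel from their prescribed entry states. By Lemma \ref{lemblock}, the term of index $b$ has mean at most $3\lambda pM+N_bD\kappa^2/2$. It remains to sum over $b$. \qed

\begin{rem}
Several ingredients have earlier sources. The product structure of $\{\Sigma=\sigma\}$ and the parallel simulation of the passes are standard in streaming theory; see for example \cite{BGLWWZ}. Step 3 is a discrete version of the Markovian projection of Gy\"ongy \cite{Gyo}. Inequality \eqref{sdpi} is a Gaussian strong data processing inequality, of the kind used for correlation estimation in \cite{HLPS}. The idea of letting the past depend on the signal only to low order was suggested by Forbes and Kelley \cite{FK}.
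\end{rem}

\section{Proofs of the parametric results}\label{secproofpar}

We shall often use the following bound, obtained by counting whole periods. If $F$ has period $1$, $\omega\ge1$ and $T\ge1$, then
\begin{equation}\label{periods}
\tfrac12T\|F\|^2\le\int_{t_0}^{t_0+T}|F(\omega t)|^2dt\le2T\|F\|^2.
\end{equation}

\subsection{Analysis of the procedure}

Write $h(t)=\sum_kb_ke(k\omega t)$ with $b_k=f_ke(-k\theta)$, and put $\eta_*=\eta_{T_*}\le C\ell^3/\sqrt n$. Let $T(k)$ be the smallest scale $T$ such that $|b_k|\ge6\eta_T$, if there is one. For $n$ large enough,
\begin{equation}\label{Tk}
|b_k|^2\le72\ell^4/T(k).
\end{equation}
This follows from minimality, or from $|b_k|\le R$ if $T(k)$ is the smallest of all scales.

\begin{lemma}\label{lemalgo}
Assume that $(\cH_1)$ holds. For $n$ large enough, with probability at least $1-n^{-2}$, there is a set $\cK\subset\dZ$ with the following properties.
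\begin{enumerate}
\item[(a)] For every scale $T$ and every power of two $D\le D_0$,
\[
\#\{k\notin\cK:\ |k|\le D,\ T(k)=T\}\le\frac{C\ell^5DT(1+Tq(D))}{npM}.
\]
\item[(b)] The returned pairs can be indexed as $(\wh b_k,\wh\nu_k)$ by distinct integers $k$, which include all the elements of $\cK$. They satisfy $|\wh\nu_k-k\omega|<1/4$, $|\wh b_k|\le2|b_k|$ and
\[
|\wh b_k-b_k|+n|b_k|\,|\wh\nu_k-k\omega|\le
\begin{cases}C\ell^3\min(\eta_*,|b_k|)&\text{if }k\in\cK,\\ C\ell^3|b_k|&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Accuracy of the probes.} Let $\wh w_T(x)=\int w_T(t)e(xt)\,dt$. The density $w_T$ is supported by $[0,T]$, symmetric about $T/2$ and bounded by $\ell/T$. Moreover,
\[
|\wh w_T(x)|\le\min\Bigl\{1,\Bigl(\frac{\ell}{\pi T|x|}\Bigr)^{\ell}\Bigr\},\qquad|\wh w_T(x)|\ge\tfrac12\quad\text{if }|x|\le\frac1{4T}.
\]
Given $\nu$, let $k\omega$ be the nearest multiple of $\omega$ and put $x=k\omega-\nu$. For $j\ne0$, the frequency $(k+j)\omega$ is at distance at least $|j|/2$ from $\nu$, and $|\wh w_T|\le1/(n|j|)$ at such a distance. These harmonics contribute at most $2R/n$ in total to the mean of $J$. The noise in $J$ is Gaussian with variance at most $\ell/T$. It exceeds $\eta_T/2$ in modulus with probability at most $4\exp(-\ell^3/16)$. The rounding error is $O(n^{-2})$.

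There are only polynomially many triples $(T,t_0,\nu)$ with $\nu\in2^{-3\ell}\dZ\cap[-n,n]$. Hence, outside an event of probability $n^{-3}$, all of them satisfy
\begin{equation}\label{good}
|J-b_k\wh w_T(x)e(xt_0)|\le\eta_T.
\end{equation}
We may also require that no partial sum exceeds $n$, because their means are at most $R\sqrt{2\ell}$ by \eqref{periods}. From now on, we fix data with these properties. Only the seed remains random, so reading the data several times raises no question of dependence.

Let $\nu_{k,T}$ be a point of $(2T)^{-1}\dZ$ nearest to $k\omega$. We deduce two facts from \eqref{good}.
\begin{itemize}
\item[(i)] If $\nu$ is a hit, then $|x|\le\ell/T$ and $|b_k|\ge\eta_T$.
\item[(ii)] If $T\ge T(k)$, every probe at $\nu_{k,T}$ satisfies $|J|\ge|b_k|/3$ and is a hit.
\end{itemize}

\emph{The search.} Let $\omega_0$ be $\omega$ rounded down to $2^{-3\ell}\dZ$. By (i), this candidate explains every hit, so it is never removed. Each recorded point removes at least half of the candidates, whose initial number is at most $2^{3\ell}$. The search at a given scale therefore reaches a round without a record within $3\ell+1$ rounds. Let $\cK$ be the set of integers $|k|\le D_0$ such that $T(k)$ exists and $\nu_{k,T(k)}$ is popular during the last round at scale $T(k)$.

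The set $\bigcup_{|k|\le D}k\Omega$ is a union of $2D+1$ intervals and has measure at most $3Dq(D)$. Thus $\#\cG_{T,D}\le CD(1+Tq(D))$. A round makes at least $cnpM/(\ell^3T)$ probes. Suppose that, when it begins, $m$ of the points $\nu_{k,T}$ with $|k|\le D$ and $T(k)=T$ are unpopular. Each probe falls on one of them with probability at least $m/(\ell\,\#\cG_{T,D})$, and it is then a hit by (ii). If $m$ exceeds the bound in (a), with $C$ large enough, the conditional probability that the round makes no record is at most $n^{-3}$. A union bound over at most $4\ell^3$ choices of the scale, the round and $D$ proves (a).

\emph{The refinement and the memory.} We have $|\nu_{k,T}-\nu_{k,T/2}|\le1/T$. By (ii) and induction, for $k\in\cK$, the point $\nu_{k,T}$ is probed and hit at every scale $T\ge T(k)$.

Since $\cG_T\subset[-2D_0,2D_0]$, one candidate explains at most $CD_0\ell$ of its points. By double counting, there are at most $2CD_0\ell$ popular points. There are also at most $CD_0\ell$ hits per scale, as $\omega_0$ explains them. The popular points can be recomputed from the recorded points, of which there are at most $3\ell^2$ in all. Each number takes $O(\ell)$ bits. The records, the refinement and the estimation thus need $O(\ell^3+D_0\ell^2)\le M/2$ bits. The probes of the search fit in the other half of the memory when $c$ is small enough. Hence the procedure is not interrupted.

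\emph{The estimation.} By (i), each group of hits lies within $\ell/T_*$ of a single multiple $k\omega$, with $|b_k|\ge\eta_*$. Distinct groups correspond to distinct integers $k$. For the selected frequency $\nu$, we have $|xt_1|\le1/8$, and \eqref{good} gives $|J'-Je(xt_1)|\le2\eta_*$. It follows that $|e(y)-e(xt_1)|\le4\eta_*/|J|$, whence $|y-xt_1|\le\eta_*/|J|$. Since $n/t_1\le C\ell^3$,
\[
n|\wh\nu_k-k\omega|\le C\ell^3\eta_*/|J|.
\]
In particular, $k\omega$ is still the multiple of $\omega$ nearest to $\wh\nu_k$. Applying \eqref{good} to the last probe, we find
\[
|\wh b_k|\le|b_k|+\eta_*,\qquad|\wh b_k-b_k|\le\eta_*+2\pi n|b_k|\,|\wh\nu_k-k\omega|.
\]
Finally, $|J|\ge2\eta_*$ in all cases, and $|J|\ge|b_k|/3$ if $k\in\cK$. This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thmparup}}

We have $b_1=f_1e(-\theta)$ and $|b_1|\ge a\ge6\eta_*$ for large $n$. Hence $T=T(1)$ exists, and $Ta_n^2\le C\ell^{-10}$ by \eqref{Tk}. For $D=1$, the bound in Lemma \ref{lemalgo}(a) is at most $C\ell^5(Ta_n^2+T^2a_n^4)<1$. Therefore $1\in\cK$. All other multiples of $\omega$ are at distance at least $1/2$ from $\Omega$, so the selected pair is $(\wh b_1,\wh\nu_1)$. Since $d(\wh\theta_n,\theta)\le|\wh b_1-b_1|/|b_1|$, the result follows from Lemma \ref{lemalgo}(b). \qed

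\subsection{Proof of Theorem \ref{thmparlow}}

Let $\veps>0$ be a small constant, assume that $a\le\veps a_n$, and put $\tau^2=\veps a_n^2\le2\veps$. Take $\omega$ uniform on $\Omega$, $D=2$ and
\[
\varphi_\omega(t)=\sqrt2\,\tau\bigl(\cos(2\pi\omega t),\sin(2\pi\omega t)\bigr).
\]
Then $h(t)=f(\omega t-\theta)$ with $f(x)=\sqrt2\tau|Z|\cos(2\pi x)$, and $\theta$ is uniform on $\dR/\dZ$. As $|Z|^2/2$ is a standard exponential variable, $\dP(f_1<a)\le a^2/\tau^2\le\veps$. Also, $\dP(\|f\|>R)\le4\veps/R^2$. Thus $(\cH_1)$ and $(\cH_2)$ hold with prior probability at least $1-C\veps$.

We next check that $\dE K(P_0,P_h)\le C\veps$. If $pM\ge n\Delta$, then $a_n^2\le2/n$, and the mean divergence for the whole record is $n\tau^2\le2\veps$. Otherwise $a_n^2\le2\sqrt{\Delta/(npM)}$. Condition \eqref{condkappa} holds with $\kappa=2\tau^2$, and Plancherel's identity gives \eqref{condlambda} with $\lambda=2\tau^2/\Delta$. We have $\lambda pM\le4\veps$ and $n\kappa^2\le n\kappa\lambda pM\le16\veps^2$. The claim then follows from Theorem \ref{thminfo}.

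Under $P_0$, the output is independent of $(\omega,\theta)$, so the event in the theorem has mean probability at most $4/100$. By Pinsker's inequality, its mean probability under $P_h$ is at most $4/100+C\sqrt\veps$. For small $\veps$, some admissible triple therefore gives it probability at most $1/10$. \qed

\subsection{Proof of Theorem \ref{thmdiscrete}}

The weights $1/g(X_j)$, taken from \cite{BF}, give the new probe the same mean as \eqref{probe}. After centering, it is a sum of $T$ independent terms whose real and imaginary parts are sub-Gaussian with parameter $C\ell/T$. It deviates from its mean by more than $\eta_T/2$ with probability at most $4\exp(-c\ell^2)$, and so does each partial sum. Hence \eqref{good} holds as before, and the rest of the proof of Lemma \ref{lemalgo} is unchanged.

For the lower bound, condition on $(X_j)$ and regard this sequence as part of the seed. In the previous proof, replace $\varphi_\omega(t)$ by $\varphi_\omega(t_j)$ for $j-1<t\le j$. The observation in \eqref{discrete} is then distributed as $Y(j)-Y(j-1)$, so Theorem \ref{thminfo} applies, again with $\kappa=2\tau^2$. For points $t_j$ at mutual distance at least $1$, the Montgomery--Vaughan inequality \cite{MV} states that
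\[
\int_\Omega\Bigl|\sum_ju_je(\omega t_j)\Bigr|^2d\omega\le(\Delta+1)\sum_j|u_j|^2.
\]
We apply it separately to even and odd $j$, with $u_j=\int_{j-1}^ju\,dt$. This gives \eqref{condlambda} with $\lambda=6\tau^2/\Delta$. Since $\dP(\sup|f|>R)\le8\veps/R^2$, we conclude as before. \qed

\section{Proofs of the nonparametric results}\label{secproofnonpar}

\subsection{Proof of Theorem \ref{thmoracle}}

By truncation, the exceptional event of Lemma \ref{lemalgo} contributes $O(1/n)$ to the risk. For large $n$, neither taking the real part nor truncating increases the error. Outside the exceptional event, it is thus enough to bound the norm of $\sum_kd_k(t)e(k\omega t)$, where
\[
d_k(t)=\wh b_k\,e\bigl((\wh\nu_k-k\omega)t\bigr)-b_k
\]
and $\wh b_k=0$ if no pair has index $k$. Write $d_k(t)=d_k(0)+\int_0^td_k'(x)\,dx$. Minkowski's inequality and \eqref{periods} yield
\[
\|\wh h_n-h\|_n\le\Bigl(2\sum_k|d_k(0)|^2\Bigr)^{1/2}+\int_0^n\Bigl(2\sum_k|d_k'(x)|^2\Bigr)^{1/2}dx.
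\]
By Lemma \ref{lemalgo}(b),
\begin{equation}\label{risk}
\|\wh h_n-h\|_n^2\le C\ell^6\Bigl(D\eta_*^2+\sum_{|k|>D}|b_k|^2+\sum_{|k|\le D,\ k\notin\cK}|b_k|^2\Bigr).
\end{equation}
In the last sum, the integers for which $T(k)$ does not exist contribute at most $CD\eta_*^2\le C\ell^6D/n$. By \eqref{Tk} and Lemma \ref{lemalgo}(a), those with $T(k)=T$ contribute at most
\[
\frac{C\ell^4}T\min\Bigl\{D,\frac{\ell^5DT(1+Tq(D))}{npM}\Bigr\}
\le C\ell^9D\Bigl(\frac1n+\min\Bigl\{\frac1T,\frac{Tq(D)}{npM}\Bigr\}\Bigr).
\]
The last minimum is at most $\sqrt{q(D)/(npM)}$. There are at most $\ell$ scales, so the theorem follows from \eqref{risk}. \qed

\subsection{Proof of Theorem \ref{thmminimax}}

If $\Delta>0$, let $D_*\ge1$ be the real solution of
\begin{equation}\label{Dstar}
D_*^{4s+2}q(D_*)=npM.
\end{equation}
If $\Delta=0$, put $D_*=\infty$. In both cases $\rho=D_*^{-2s}$.

\emph{Upper bound.} If $n$ is bounded or $M<\ell^4$, the zero estimator suffices. Otherwise we may assume that $M\le n$. Apply Theorem \ref{thmoracle} with the largest power of two $D\le\min(D_0,D_*,n^{1/(2s+1)})$. By $(\cH_3)$, the first term is at most $R^2D^{-2s}\le C\ell^{8s}r$. The other two terms are at most $n^{-2s/(2s+1)}$ and $\rho$.

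\emph{The first two terms of the lower bound.} Take $\omega=1$ and $\theta=0$. Folding the record reduces it, by sufficiency, to the white noise model on $[0,1]$ with noise level $n^{-1/2}$. Its minimax risk over a Sobolev ellipsoid is at least $cn^{-2s/(2s+1)}$; see \cite[Chapter 3]{Tsy}.

The term $M^{-2s}$ comes from a counting argument, as in \cite{QL,ZS}. Let $D=8(M+1)$. By the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy}, there are $2^{M+1}$ vectors $z\in\{0,1\}^D$ at mutual Hamming distance at least $D/8$. The corresponding functions $cD^{-s-1/2}\sum_{k=1}^Dz_k\cos(2\pi kx)$ satisfy $(\cH_3)$ and are at mutual distance at least $c'D^{-s}$. For each value of the seed, the output takes at most $2^M$ values. At least half of the functions are therefore at distance at least $c'D^{-s}/2$ from every possible output. Averaging over the functions and the seed gives $\mathcal R\ge cM^{-2s}$.

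\emph{The term $\rho$.} We may now assume that $\rho$ exceeds the other two terms of $r$. This means that $\Delta>0$, $D_*\le M$ and $D_*^{2s+1}\le n$. Put $D=\lfloor D_*\rfloor$ and $\tau^2=\veps D_*^{-2s-1}$, where $\veps$ is a small constant. Take $\theta=0$, $\omega$ uniform on $\Omega$ and
\[
\varphi_\omega(t)=\sqrt2\,\tau\bigl(\cos(2\pi k\omega t)\bigr)_{D\le k<2D}.
\]
By \eqref{periods}, condition \eqref{condkappa} holds with $\kappa=2\tau^2$. A real number belongs to at most $1+2D\Delta$ of the intervals $k\Omega$ with $D\le k<2D$. If $\wh u$ is the Fourier transform of $u\in L^2[0,n]$, it follows that
\[
\dE\Bigl|\int u\varphi_\omega\,dt\Bigr|^2\le\sum_{k=D}^{2D-1}\frac{2\tau^2}{k\Delta}\int_{k\Omega}|\wh u|^2\le\frac{2\tau^2(1+2D\Delta)}{D\Delta}\int u^2\,dt.
\]
Hence \eqref{condlambda} holds with $\lambda=12\tau^2/q(D_*)$. We deduce from \eqref{Dstar} that
\[
\lambda pM=\frac{12\veps D_*^{2s+1}}n\le12\veps,\qquad n\kappa\lambda pM=24\veps^2,\qquad nD\kappa^2=\frac{4\veps^2Dq(D_*)}{pM}\le4\veps^2.
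\]
Theorem \ref{thminfo} now shows that $\dE K(P_0,P_h)\le C\veps$ for every $(p,M)$-procedure.

The event $\{D/4\le|Z|^2\le4D\}$ has probability bounded below by an absolute constant. For small $\veps$, we can therefore find $\omega\in\Omega$ and $z$ with $D/4\le|z|^2\le4D$ such that $K(P_0,P_h)\le1/2$, where
\[
h(t)=f(\omega t),\qquad f(x)=\sqrt2\,\tau\sum_{k=D}^{2D-1}z_k\cos(2\pi kx).
\]
This shape satisfies $(\cH_3)$, because $(2D)^{2s}\tau^2|z|^2\le4^{s+1}\veps\le R^2$. Moreover, $\|h\|_n^2\ge\|f\|^2/2\ge\veps\rho/16$. By Pinsker's inequality, the total variation distance between $P_0$ and $P_h$ is at most $1/2$. Every output satisfies $\|\widetilde h\|_n^2+\|\widetilde h-h\|_n^2\ge\|h\|_n^2/2$. Integrating this inequality against $P_0\wedge P_h$, we obtain
\[
\dE_0\|\widetilde h\|_n^2+\dE_h\|\widetilde h-h\|_n^2\ge\tfrac14\|h\|_n^2\ge\frac{\veps\rho}{64}.
\]
Both $0$ and $h$ are admissible signals, so $\mathcal R\ge c\rho$. \qed

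\end{document}
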